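# A short proof of the ground state threshold theorem for NLS with competing powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellazzini, Forcella and Georgiev determined the masses at which the ground state energy is attained for the three-dimensional nonlinear Schrödinger equation with a focusing intercritical power and a lower defocusing power. We derive their whole theorem from one direct minimization over the $L^2$-ball, whose radius is allowed to be infinite. The proof uses no Palais–Smale sequences, no concentration-compactness and no sharp asymptotics. An appendix gives a short proof of the classical uniqueness theorem that the statement presupposes, so the paper relies only on textbook facts.

## 1. The theorem

Fix $\frac73<p<5$ and $1<q<p$. The function $\psi=e^{i\omega t}u(x)$ solves $i\psi_t+\Delta\psi=|\psi|^{q-1}\psi-|\psi|^{p-1}\psi$ on $\mathbb R\times\mathbb R^3$ exactly when
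$$-\Delta u+\omega u+|u|^{q-1}u-|u|^{p-1}u=0. \tag{1}$$

Let $X=\dot H^1\cap L^{q+1}$, with norm $\|u\|_X=\|\nabla u\|_2+\|u\|_{q+1}$. This space embeds in $L^6$ and $L^{p+1}$, and contains $H^1$ as a dense subspace. For $u\in X$ put
$$A(u)=\frac{\|\nabla u\|_2^2}{2},\qquad B(u)=\frac{\|u\|_{q+1}^{q+1}}{q+1},\qquad C(u)=\frac{\|u\|_{p+1}^{p+1}}{p+1},\qquad M(u)=\|u\|_2^2\in[0,\infty].$$
Set $a=\frac32(q-1)$ and $b=\frac32(p-1)$, so that $a>0$ and $b>\max\{a,2\}$. The energy and the Pohozaev functional are
$$E=A+B-C,\qquad G=2A+aB-bC.$$
For a mass $m\in(0,\infty)$ define
$$S(m)=\{u\in H^1:M(u)=m\},\qquad V(m)=\{u\in S(m):G(u)=0\},\qquad I(m)=\inf_{V(m)}E.$$

The statement of the theorem presupposes the following classical result [8, 9]. It is quoted in [1] and reproved in our appendix.

**Uniqueness.** *For $\omega=0$, equation (1) has at most one positive radial solution in $X$.*

We call this solution $U$. Its existence will come out of the proof. The following is Theorem 1 of [1], written with $m=\rho^2$ and $m_c=\rho_c^2$.

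**Theorem.** *The solution $U$ exists. Put $m_c=M(U)\in(0,\infty]$.*

**(a)** *We have $m_c<\infty$ if and only if $q<\frac73$.*

**(b)** *For every finite $m\in(0,m_c]$, the infimum $I(m)$ is attained by a positive, radial, strictly decreasing function $u_m$, which solves (1) for some $\omega_m\ge0$. On this range of masses, $I$ is strictly decreasing.*

**(c)** *If $m_c<\infty$, then $u_{m_c}=U$ and $I(m)=E(U)$ for all $m\ge m_c$. For $m>m_c$ the infimum is not attained.*

**(d)** *We have $I(m)\to\infty$ as $m\to0$, and $I(m)\to E(U)$ as $m\to\infty$.*

**(e)** *$E$ has a mountain pass geometry on every $S(m)$, at level $I(m)$. Precisely, there is $\kappa>0$ such that the set $\Gamma$ of continuous paths $\gamma:[0,1]\to S(m)$ with $\|\gamma(0)\|_X^2\le\kappa$ and $E(\gamma(1))<0$ is nonempty, and*
$$\inf_{\gamma\in\Gamma}\max_{t}E(\gamma(t))=I(m)>\sup_{\gamma\in\Gamma}\max\{E(\gamma(0)),E(\gamma(1))\}.$$

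### Previous work

Soave [2] obtained ground states with a defocusing perturbation under a smallness condition. The full theorem is due to Bellazzini, Forcella and Georgiev [1].

Their proof uses a refined minimax principle to produce Palais–Smale sequences near $V(m)$. Compactness comes from the $pqr$, Lieb and Brezis–Lieb lemmas. Monotonicity of $I$ comes from a cut-and-glue construction. Strict monotonicity uses the continuity of $I$, a second-derivative analysis of dilations and the implicit function theorem. Besides uniqueness, they quote three results about $U$: its existence [6], its mountain pass characterization, and its sharp decay (see [7]).

Gou [14] treats a weighted analogue, again with Palais–Smale sequences and sharp decay estimates. The recent preprint [15] proposes another variational approach to combined nonlinearities. I have not seen its full text and make no comparison with it.

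Three ideas below are borrowed:

- Minimizing over an $L^2$-ball is due to Bieganowski and Mederski [3]. Their hypotheses exclude a defocusing lower power, and their proof uses a profile decomposition and two Lagrange multipliers.
- Maximizing the energy along dilations is a standard reduction; see [4].
- The inequality used to differentiate this maximum follows Szulkin and Weth [5].

### What is new

The contribution is the proof, which makes four simplifications.

1. The sphere $S(m)$ is dense in the $L^2$-ball for the topology of $X$. This makes $I(m)$ the minimum of a single functional subject only to $u\neq0$ and $M(u)\le m$.
2. The case $m=\infty$ of the same minimization constructs $U$ and identifies its energy. Attainment, strict monotonicity and non-attainment then follow from one fact: a minimizer of mass less than $m$ has mass $m_c$.
3. Two elementary differential inequalities replace the sharp asymptotics of $U$.
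4. Uniqueness is proved by comparing two solutions directly, without shooting or linearization.

Sections 2–4 are a complete proof for a reader who accepts uniqueness, as [1] does. The other facts used are Sobolev's inequality, Rellich's theorem, the Pólya–Szegő inequality [13], uniqueness for ODE initial value problems, and the $C^2$ regularity of $H^1_{\rm loc}$ solutions of the subcritical equation (1). The blow-up theorem of [1] is a separate result and is not discussed here.

## 2. One minimization problem

We start with two inequalities. For some $c_0>0$,
$$E-\tfrac1bG=\left(1-\tfrac2b\right)A+\left(1-\tfrac ab\right)B\ge c_0(A+B). \tag{2}$$
Since $q<p<5$, there is $c$ with $\frac b{p+1}t^{p+1}\le\frac a{q+1}t^{q+1}+ct^6$ for all $t\ge0$. Sobolev's inequality then gives $G\ge2A-c'A^3$. Hence there is $\delta>0$ such that
$$G(u)>0\quad\text{whenever }0<A(u)<\delta. \tag{3}$$

The dilation $u^\mu(x)=\mu^{3/2}u(\mu x)$ preserves $M$, and
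$$E(u^\mu)=\mu^2A(u)+\mu^aB(u)-\mu^bC(u),\qquad \mu\frac{d}{d\mu}E(u^\mu)=G(u^\mu). \tag{4}$$
For $u\ne0$, the function
$$\mu^{-b}G(u^\mu)=2\mu^{2-b}A(u)+a\mu^{a-b}B(u)-bC(u)$$
decreases strictly from $+\infty$ to a negative limit. It therefore has a single zero $\mu(u)$, which depends continuously on $u\in X\setminus\{0\}$. Define
$$J(u)=\max_{\mu>0}E(u^\mu)=E(u^{\mu(u)}).$$
The functional $J$ is continuous on $X\setminus\{0\}$, invariant under dilations, and equal to $E$ where $G=0$. In particular, $I(m)=\inf_{S(m)}J$.

For $u\neq0$, let $u^*$ be the symmetric decreasing rearrangement of $|u|$, and put $\tilde u=(u^*)^{\mu(u^*)}$. Rearrangement preserves $B$, $C$ and $M$, and does not increase $A$. So $\tilde u$ is nonnegative, radial and nonincreasing, and by (4),
$$G(\tilde u)=0,\qquad M(\tilde u)=M(u),\qquad E(\tilde u)=J(\tilde u)\le J(u). \tag{5}$$

For $m\in(0,\infty]$ let
$$D(m)=\{u\in X\setminus\{0\}:M(u)\le m\}.$$
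Thus $D(\infty)=X\setminus\{0\}$. Set $I(\infty)=\inf_{D(\infty)}J$.

**Lemma 1.** *For every finite $m>0$, we have $I(m)=\inf_{D(m)}J$.*

*Proof.* Since $J$ is continuous, it suffices to show that $S(m)$ is dense in $D(m)$ for the norm of $X$. Take $u\in D(m)$ and $\varphi\in S(m)$. For each $\varepsilon>0$, the mass of $u+t\varphi^\varepsilon$ is at most $m$ at $t=0$ and at least $m$ at $t=2$. So $u+t_\varepsilon\varphi^\varepsilon\in S(m)$ for some $t_\varepsilon\in[0,2]$. As $\varepsilon\to0$, we have $\varphi^\varepsilon\to0$ in $X$. ∎

**Lemma 2.** *For every $m\in(0,\infty]$, $J$ has a minimizer on $D(m)$.*

*Proof.* Take a minimizing sequence $u_n$ and replace each term by $\tilde u_n$. By (2) and (5), the new sequence is bounded in $X$. A subsequence converges weakly and almost everywhere to some $u$, and $M(u)\le m$ by Fatou's lemma.

A nonnegative, radial, nonincreasing function $w$ satisfies
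$$\tfrac{4\pi}3|x|^3w(x)^s\le\|w\|_s^s. \tag{6}$$
Taking $s=6$ and $s=q+1$ gives
$$u_n(x)\le c\min\{|x|^{-1/2},|x|^{-3/(q+1)}\}.$$
The right side lies in $L^{p+1}$, because $q<p<5$. So $C(u_n)\to C(u)$ by dominated convergence.

Since $G(u_n)=0$, (3) gives $bC(u_n)\ge2A(u_n)\ge2\delta$. Hence $u\ne0$. Finally, $A$ and $B$ are weakly lower semicontinuous, so for every $\mu>0$,
$$E(u^\mu)\le\liminf E(u_n^\mu)\le\lim J(u_n)=I(m).$$
Thus $J(u)\le I(m)$. ∎

**Lemma 3.** *Let $u$ minimize $J$ on $D(m)$. Then $\tilde u$ is a positive, strictly decreasing solution of (1) for some $\omega\ge0$. If $M(u)<m$ or $m=\infty$, then $\omega=0$, and hence $\tilde u=U$.*

*Proof.* By (5) we may assume $u=\tilde u$, so that $\mu(u)=1$. Call a real function $\varphi\in H^1$ *admissible* if $u+t\varphi\in D(m)$ for all small $t>0$. For such $\varphi$, put $\mu_t=\mu(u+t\varphi)$. Then
$$E\big((u+t\varphi)^{\mu_t}\big)=J(u+t\varphi)\ge J(u)\ge E(u^{\mu_t}).$$
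By (4), this says
$$\mu_t^2\,[A(u+t\varphi)-A(u)]+\mu_t^a\,[B(u+t\varphi)-B(u)]-\mu_t^b\,[C(u+t\varphi)-C(u)]\ge0.$$
Divide by $t$ and let $t\downarrow0$. Since $\mu_t\to1$, we get $E'(u)\varphi\ge0$.

If $M(u)<m$ or $m=\infty$, every $\varphi$ is admissible, so $E'(u)=0$. Otherwise, every $\varphi$ with $\int u\varphi<0$ is admissible. A continuous linear functional that is nonnegative on this half-space has the form $\varphi\mapsto-\omega\int u\varphi$ with $\omega\ge0$. In both cases $u$ solves (1).

If $u$ were constant on an interval of radii, ODE uniqueness would make it constant everywhere, which is impossible in $X\setminus\{0\}$. So $u$ is strictly decreasing. Being nonnegative, it is therefore positive. ∎

## 3. Proof of (b)–(e)

Lemmas 2 and 3 with $m=\infty$ show that $U$ exists and that
$$E(U)=J(U)=I(\infty).$$

**(b)** Let $m\le m_c$ be finite, and let $u$ be any minimizer on $D(m)$. If $M(u)<m$, Lemma 3 gives $m_c=M(\tilde u)<m$, a contradiction. So every minimizer has mass exactly $m$. By (5) and Lemma 3, the function $u_m=\tilde u$ lies in $V(m)$, attains $I(m)$, and has the stated properties.

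If $m'<m$, then $u_{m'}$ lies in $D(m)$ but has mass less than $m$. It is therefore not a minimizer there, and $I(m')=J(u_{m'})>I(m)$.

**(c)** If $m\ge m_c$, then $U\in D(m)$, so $I(m)=I(\infty)=E(U)$. Suppose $v\in V(m)$ attains this value. Then $v$ minimizes $J$ on $D(\infty)$, so $\tilde v=U$ and $m=m_c$. Taking $v=u_{m_c}$, for which $\tilde v=v$, gives $u_{m_c}=U$.

**(d)** By Lemma 1, $I(m)$ decreases to $\inf_{H^1\setminus\{0\}}J$ as $m\to\infty$. This equals $I(\infty)=E(U)$, because $H^1$ is dense in $X$ and $J$ is continuous.

On $V(m)$, the Hölder and Sobolev inequalities give
$$2A\le bC\le c\,m^{(5-p)/4}A^{b/2}.$$
Since $b>2$, it follows that $\inf_{V(m)}A\to\infty$ as $m\to0$. By (2), $I(m)\to\infty$.

**(e)** By (2) and (3), $I(m)\ge c_0\delta$. Choose $\kappa$ so small that $\|u\|_X^2\le\kappa$ implies $A(u)<\delta$ and $A(u)+B(u)\le c_0\delta/2$. Then both endpoints of every $\gamma\in\Gamma$ have energy at most $I(m)/2$.

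Moreover, $G(\gamma(0))>0$ by (3), and $G(\gamma(1))<0$ by (2). So $\gamma$ meets $V(m)$, and $\max_tE(\gamma(t))\ge I(m)$.

Conversely, let $u\in S(m)$. For small $\varepsilon$, the path $\mu\mapsto u^\mu$, $\varepsilon\le\mu\le1/\varepsilon$, belongs to $\Gamma$ after reparametrization. Its maximal energy is $J(u)$, and $\inf_{S(m)}J=I(m)$. ∎

## 4. Proof of (a)

Put $f(t)=t^p-t^q$ and $F(t)=\frac{t^{p+1}}{p+1}-\frac{t^{q+1}}{q+1}$. A positive radial solution $u\in X$ of (1) with $\omega=0$ satisfies
$$u''+\frac2ru'+f(u)=0,\qquad u'(0)=0. \tag{7}$$
The function $H=\frac12u'^2+F(u)$ has derivative $-2u'^2/r$, and $r^2H$ is integrable. So $H$ decreases to $0$. Since $u$ is not eventually constant,
$$\tfrac12u'^2+F(u)>0\quad\text{for all }r\ge0. \tag{8}$$

**The case $q<\frac73$.** We know that $U$ decreases to $0$. For large $r$, (8) gives $-U'\ge cU^{(q+1)/2}$, that is, $(U^{-(q-1)/2})'\ge c'>0$. Hence $U=O(r^{-2/(q-1)})$. Since $\frac4{q-1}>3$, we get $U\in L^2$.

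**The case $q\ge\frac73$.** Suppose $U\in L^2$, and put $z=r^{3/2}U$. Since $U$ decreases,
$$z(r)^2\le c\int_{r/2<|x|<r}U^2\,dx\longrightarrow0\quad\text{as }r\to\infty.$$
For large $r$ we have $U\le1$, so $r^2U^{q-1}\le z^{4/3}<\frac34$. Then (7) gives
$$r\left(\frac{z'}r\right)'=\left(U^{q-1}-U^{p-1}-\frac3{4r^2}\right)z<0.$$
Since $z$ is positive and tends to $0$, we have $z'<0$ at some such large radius. From there on $z'/r\le-c<0$, which forces $z\to-\infty$. This is a contradiction.

The theorem is proved. ∎

## Appendix. Proof of uniqueness

The ingredients are known. Using the height as the independent variable goes back to Peletier and Serrin [10]. The monotonicity of $tf'/f$ is the hypothesis of Serrin and Tang [9]. The variables $\theta,k$ below are Milne's homology variables. The function $Q$ is a multiple of the Pohozaev function $P_2$ used in [12], which builds on work of Tang. Weighted differences of Pohozaev functions are used in [11].

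### Step 1: properties of one solution

Let $u\in X$ be a positive solution of (7). At any zero of $u'$, including $r=0$, (8) gives $F(u)>0$. There $u>1$, and so $u''<0$. It follows that $u(0)>1$ and $u'<0$ on $(0,\infty)$. Thus $u$ decreases to $0$.

Define
$$Q=3r^3u'^2+3r^2uu'+r^3uf(u).$$
By (7),
$$Q'=-r^3u'h(u),\qquad h(t)=5f(t)-tf'(t)=(5-p)t^p-(5-q)t^q. \tag{9}$$
So $Q'$ changes sign at most once, from positive to negative, and is negative for large $r$.

The function $Q/r$ is integrable at infinity. Indeed, $u\in X$, $r|uu'|\le u^2+r^2u'^2$, and $u^2=O(r^{-6/(q+1)})$ by (6). Hence $Q(\infty)=0=Q(0)$, and therefore
$$Q>0\quad\text{on }(0,\infty).$$

Next put
$$\theta=-\frac{ru'}u>0,\qquad k=-\frac{rf(u)}{u'},\qquad g(t)=\frac{tf'(t)}{f(t)}=p+\frac{p-q}{t^{p-q}-1}.$$
The function $g$ is strictly decreasing on $(1,\infty)$. From (7),
$$r\theta'=\theta(\theta+k-1),\qquad rk'=k\big(3-k-g(u)\theta\big), \tag{10}$$
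where the second identity holds for $u\ne1$. Also, $Q=3ru^2\theta\,(\theta-1+k/3)$.

Where $u\ge1$ we have $k\ge0$, so $Q>0$ implies $\theta+k-1>0$. Thus $\theta$ increases strictly from $0$ while $u$ falls from $u(0)$ to $1$. Taking $\theta$ as the independent variable there, we get, for $1<u<u(0)$,
$$\frac{d\log u}{d\theta}=-\frac1{\theta+k-1},\qquad \frac{dk}{d\theta}=\frac{k\,(3-k-g(u)\theta)}{\theta\,(\theta+k-1)}. \tag{11}$$

We also need the behaviour at the origin. With $\alpha=u(0)$, we have $u=\alpha-f(\alpha)r^2/6+o(r^2)$. Using $-r^2u'=\int_0^rs^2f(u(s))\,ds$, we find
$$f(u)=f(\alpha)\Big(1-\frac{f'(\alpha)r^2}6+o(r^2)\Big),\qquad -u'=\frac{f(\alpha)r}3\Big(1-\frac{f'(\alpha)r^2}{10}+o(r^2)\Big).$$
Hence $\theta\sim f(\alpha)r^2/(3\alpha)$, and
$$k=3-\tfrac15f'(\alpha)r^2+o(r^2)=3-\tfrac35g(\alpha)\theta+o(\theta). \tag{12}$$

### Step 2: comparing two solutions above height 1

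Suppose $u$ and $v$ are distinct positive solutions of (7) in $X$. By ODE uniqueness, we may assume $v(0)>u(0)=\alpha$. We compare them at equal values of $\theta$, as long as both exceed $1$.

By (12), $k_v>k_u$ for small $\theta>0$. While this inequality holds, (11) shows that $v/u$ increases, so $v>u$ and $g(v)<g(u)$. At a first point where $k_v=k_u$, (11) would then give $\frac d{d\theta}(k_v-k_u)>0$, which is impossible.

So $v/u$ increases throughout, and $u$ reaches $1$ first. Since $v$ decreases in $\theta$, it reaches each height $t\in[1,\alpha]$ at a larger value of $\theta$ than $u$ does. Writing $\theta_u(t)$ and $\theta_v(t)$ for the values at height $t$, we have shown that
$$\theta_u(t)<\theta_v(t)\qquad\text{for }1\le t\le\alpha. \tag{13}$$

### Step 3: the contradiction

Now regard all quantities as functions of the height $t\in(0,\alpha)$. Let $r(t)$ and $s(t)$ be the inverse functions of $u$ and $v$. The definitions, (9) and (10) give
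$$t\frac{d\log r}{dt}=-\frac1{\theta_u},\qquad t\frac{d\theta_u}{dt}=1-\theta_u-\frac{r^2f(t)}{t\theta_u}, \tag{14}$$
$$\frac{dQ_u}{dt}=-r^3h(t),\qquad \frac{Q_u}{r^3}=tf(t)+\frac{3t^2\theta_u(\theta_u-1)}{r^2}. \tag{15}$$
The same formulas hold for $v$, with $s$ in place of $r$.

Let $(\tau,\alpha]$ be the maximal interval ending at $\alpha$ on which $\theta_u<\theta_v$. By (13), $0\le\tau<1$. By (14), $s/r$ is increasing on $(\tau,\alpha)$. Define
$$Y=(s/r)^3Q_u-Q_v.$$
By (15), the terms containing $h$ cancel in the derivative, and
$$\frac{dY}{dt}=Q_u\,\frac d{dt}(s/r)^3>0\quad\text{on }(\tau,\alpha).$$
As $t\uparrow\alpha$, we have $r\to0$ and $s\to s(\alpha)>0$, while $Q_u=O(r^5)$ by (9). Thus $Y\to-Q_v(\alpha)<0$. Since $Y$ is increasing,
$$Y(\tau+)<0. \tag{16}$$

Suppose $\tau=0$. As $t\downarrow0$, the ratio $s/r$ stays bounded because it is positive and increasing in $t$. Both $Q_u$ and $Q_v$ tend to $0$. So $Y(0+)=0$, contradicting (16).

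Suppose $\tau>0$. At $t=\tau$ we have $\theta_u=\theta_v=:\theta$, and by (14),
$$0\le t\frac d{dt}(\theta_v-\theta_u)=\frac{(r^2-s^2)f(\tau)}{\tau\theta}.$$
Since $f(\tau)<0$, this gives $r\le s$. Also, $Q_u>0$ and $f(\tau)<0$ force $\theta>1$ in (15). Therefore
$$Y(\tau)=s^3\left(\frac{Q_u}{r^3}-\frac{Q_v}{s^3}\right)=3s^3\tau^2\theta(\theta-1)\left(\frac1{r^2}-\frac1{s^2}\right)\ge0,$$
again contradicting (16). ∎
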